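# A Short Proof for the Semi-Random Price of Opportunity Fairness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Price of Fairness (PoF) of a matroid whose agents are assigned to $C$ groups at random. Castera, Garrido-Lucero, Loiseau, Mauras, Molina and Perchet determined its worst-case value under opportunity fairness in terms of the largest group probability. Their proof uses a long sequence of modifications of the instance and ends with a computer-algebra check. We give an elementary proof of about one page. Once a worst set of groups is chosen as large as possible, the concave function describing the matroid can be replaced by a single straight line. The Cauchy–Schwarz inequality then gives the closed form. Since the group distribution is never modified, we also obtain the exact worst case for each fixed distribution.

## 1 Introduction

A planner who assigns jobs, housing or funding may have to leave some resources unused in order to treat demographic groups fairly. The *Price of Fairness* [1, 4] measures this loss: it is the best achievable welfare divided by the best welfare of a fair allocation.

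Castera et al. [5] study this ratio under matroid constraints and **opportunity fairness**, which gives every group the same fraction of what it could obtain alone. With $C$ adversarial groups, a few lines show that the worst case is $C-1$. Their main theorem [5, Theorem 4.8] concerns the **semi-random setting**, where the matroid is adversarial and each agent joins group $c$ with probability $p_c$. It gives the exact worst case in terms of $\pi=\max_c p_c$, and shows that fairness costs nothing in large markets when $\pi\le 1/(C-1)$.

The only earlier proof we know is that of [5, Appendix E.10]. It uses five lemmas to modify in turn a distribution, a concave function and a set of groups, with one subcase omitted. It then solves first-order conditions and verifies a last inequality in Mathematica. Appendix A explains which of its ideas we keep.

**Contributions.** We prove the whole theorem: the upper bound, its tightness, and the relaxed bound involving $C-1/\pi$.

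1. *Affine representation:* One comparison with a straight line replaces the five lemmas (Proposition 3.2).
2. *Parametric analysis:* The optimization over lines needs no derivatives and no computer algebra (Proposition 4.1).
3. *Semi-random setting:* The theorem follows directly (Theorem 4.2). We also obtain the worst case for each distribution, and show that $\pi\le1/(C-1)$ is the exact condition for no loss (Corollary 4.3).

The complete proof is in Appendices B.1–B.3. Its only external tools are the inequalities of Jensen and Cauchy–Schwarz.

## 2 Model

### 2.1 Colored Matroids and Opportunity Fairness

Consider a matroid whose ground set is partitioned into groups $E_1,\dots,E_C$, with $C\ge2$. For $\Lambda\subseteq[C]$, let $\mathrm r(\Lambda)$ be the rank of $\bigcup_{c\in\Lambda}E_c$. Let $M$ be the convex hull of the vectors $(|S\cap E_c|)_{c\in[C]}$ over independent sets $S$.

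A point of $M$ is **opportunity fair** if it is proportional to $(\mathrm r(1),\dots,\mathrm r(C))$. The maximum of $\sum_c x_c$ over $M$, divided by its maximum over fair points, is denoted $\mathrm{PoF}(M)$. When all groups have positive rank,

$$
\mathrm{PoF}(M)=\max_{\Lambda\ne\emptyset}\ \frac{\mathrm r([C])}{\sum_{c\in[C]}\mathrm r(c)}\cdot\frac{\sum_{c\in\Lambda}\mathrm r(c)}{\mathrm r(\Lambda)}. \tag{1}
$$

### 2.2 From Random Colorings to Concave Functions

Let $\Delta^C$ be the set of probability vectors on $[C]$, and let $\Delta^C_\pi$ consist of those whose largest entry is $\pi$. Write $p(\Lambda)=\sum_{c\in\Lambda}p_c$. Let $\mathcal R$ be the set of concave, non-decreasing, $1$-Lipschitz functions on $[0,1]$ with $R(0)=0<R(1)$. Only sets $\Lambda$ with $p(\Lambda)>0$ are considered. Define

$$
F(p,R,\Lambda):=\frac{R(1)}{\sum_{c\in[C]}R(p_c)}\cdot\frac{\sum_{c\in\Lambda}R(p_c)}{R(p(\Lambda))},
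\qquad
\mathrm{PoF}(p,R):=\max_\Lambda F(p,R,\Lambda). \tag{2}
$$

Multiplying $R$ by a positive constant does not change $F$.

When agents are colored independently according to $p$, (2) is the large-market form of (1). Here $R(x)$ is the rescaled expected rank of a set containing each agent with probability $x$ [5, Corollary 3.3 and Proposition 4.7]. The main theorem is a statement about (2) alone, so its proof does not need this link. We derive the link in Appendix B.5 for completeness.

## 3 Affine Structure and PoF Characterization

We first reduce $\mathcal R$ to a one-parameter family.

**Definition 3.1.** For $a\in[0,1]$, the **line with intercept $a$** is $\ell_a(x):=a+(1-a)x$.

It describes a market in which any one group could fill a fraction $a$ of the resources, while each remaining resource suits a single agent. Formula (2) makes sense with $\ell_a$ in place of $R$. For $\lambda=|\Lambda|$ and $s=p(\Lambda)$, it gives

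$$
F(p,\ell_a,\Lambda)=G_\lambda(s,a):=\frac{1+(\lambda-1)\,a/\ell_a(s)}{1+(C-1)\,a}. \tag{3}
$$

For $s\in[0,1]$, set

$$
g_\lambda(s):=\sup_{0<a\le1}G_\lambda(s,a).
$$

By (3), **$g_\lambda$ is non-increasing**. When $s>0$, continuity lets us include $a=0$ in the supremum.

**Proposition 3.2.** *Let $p\in\Delta^C$.*

*(i) For every $R\in\mathcal R$, there are $\Lambda$ and $a\in[0,1]$ such that $\mathrm{PoF}(p,R)\le F(p,\ell_a,\Lambda)$.*

*(ii) If $p$ has positive entries, then for every $a\in[0,1]$ there is $R\in\mathcal R$ such that $F(p,R,\Lambda)=F(p,\ell_a,\Lambda)$ for all $\Lambda$.*

*Proof sketch.* Take a maximizer $\Lambda$ of largest cardinality. Adding a group no larger than the average group of $\Lambda$ cannot decrease $F$, so all outside groups are larger than this average. Now draw the line from the centroid of the points $(p_c,R(p_c))$, $c\in\Lambda$, to $(1,R(1))$. It preserves the numerator of (2) and does not increase the denominator. See Appendix B.1 for the full proof. ∎

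## 4 Bounding the Price of Fairness

### 4.1 Parametric Price of Fairness

It remains to compute $g_\lambda$. For $\lambda\in[C]$ and $q\le1/C$, put $s=\lambda q$ and

$$
\psi_\lambda(q):=
\begin{cases}
\lambda & \text{if } s\le0,\\[4pt]
\left(\dfrac{\lambda-s}{\sqrt{(1-s)(\lambda-Cs)}+\sqrt{(\lambda-1)(C-1)s}}\right)^{2} & \text{if } 0<s\le\frac{\lambda-1}{C-1},\\[10pt]
1 & \text{if } s>\frac{\lambda-1}{C-1}.
\end{cases} \tag{4}
$$

This is the function $\psi_\lambda$ of [5], with its middle branch written as a square (Appendix C).

**Proposition 4.1.** *For $\lambda\in[C]$ and $0\le s\le\lambda/C$,*

$$
g_\lambda(s)=\psi_\lambda(s/\lambda)\le\max\{1,\ \lambda-(C-1)s\}.
$$

The inequality comes from $\ell_a(s)\ge\max\{a,s\}$ and settles the two constant branches. The middle branch is an instance of Cauchy–Schwarz. The proof is in Appendix B.2.

### 4.2 Semi-Random Price of Fairness

**Theorem 4.2** (Castera et al. [5, Theorem 4.8]). *For every $\pi\in[1/C,1)$,*

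$$
\sup_{p\in\Delta^C_\pi}\ \sup_{R\in\mathcal R}\ \mathrm{PoF}(p,R)
=\max_{\lambda\in[C]}\psi_\lambda\!\left(\frac{1-(C-\lambda)\pi}{\lambda}\right)
\le\max\left\{C-\frac1\pi,\ 1\right\}.
$$

*The supremum is the same if $p$ is required to have positive entries.*

*Proof sketch.* Any $\lambda$ groups have total probability at least $\max\{0,1-(C-\lambda)\pi\}$, and this is sharp. Since $g_\lambda$ is non-increasing, Propositions 3.2 and 4.1 give the result. See Appendix B.3 for the full proof. ∎

**Remark.** We have corrected two misprints in [5]: a denominator $C$ for $\lambda$, and a final $\min$ for $\max$. We also write suprema, which need not be attained, and omit $\pi=1$, where all groups but one are empty. Appendix C shows that each change is necessary.

The two propositions also give the worst case for a prescribed distribution.

**Corollary 4.3.** *Let $p\in\Delta^C$ satisfy $0<p_1\le\dots\le p_C$. Then*

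$$
W(p):=\sup_{R\in\mathcal R}\mathrm{PoF}(p,R)=\max_{\lambda\in[C]}\psi_\lambda\!\left(\frac{p_1+\dots+p_\lambda}{\lambda}\right),
$$

*and $W(p)=1$ if and only if $p_C\le1/(C-1)$.*

In terms of matroids, this reads as follows.

**Corollary 4.4.** *Fix $p\in\Delta^C$ with positive entries. Let $M_n(p)$ be obtained by coloring, independently according to $p$, the agents of a sequence of matroids whose ranks tend to infinity. For every $\varepsilon>0$, we have $\mathrm{PoF}(M_n(p))\le W(p)+\varepsilon$ with probability tending to $1$. For some sequence of partition matroids, $\mathrm{PoF}(M_n(p))\to W(p)$ in probability.*

The proofs are in Appendices B.4 and B.5.

## 5 Conclusions and Limitations

For every group distribution, the worst semi-random market has an affine profile: one pool of contested resources and one pool of private ones. The argument needs the expected rank of a union of groups to depend only on its total probability. It therefore does not cover colorings that are correlated with the matroid.

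## A Further Related Works

**The original proof:** The model and Theorem 4.2 are due to Castera et al. [5]. Their proof already contains the ideas of averaging within $\Lambda$, moving small groups into $\Lambda$, and replacing parts of $R$ by chords. It also identifies the two-piece extremal functions and reaches the expression (3) in other variables.

The simplification comes from choosing $\Lambda$ extremally at the start and leaving $p$ fixed. In [5], averaging changes $p$ and may change its largest entry. Their longest lemma (Lemma E.4) is therefore needed to move the largest group out of $\Lambda$. A line through the centroid has the effect of averaging without changing $p$, so this difficulty disappears. The linear bound in Proposition 4.1 replaces their symbolic computation.

**Related techniques:** Optimal subsets for scores built from two additive statistics often have a threshold form, as in Neill's subset scan [9]. Our first step is an observation of this kind. Bounding a function by a chord and then optimizing a product is familiar from the classical proof of the Kantorovich inequality.

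**Fair matroid optimization:** A separate line of work, including [6, 8], designs algorithms for finding fair solutions under matroid constraints.

## B Missing proofs

### B.1 Proof of Proposition 3.2

**(i)** Rescale so that $R(1)=1$; the Lipschitz condition will not be used. By concavity, $R(x)/x$ is non-increasing. Together with monotonicity, this gives $x\le R(x)\le1$.

Among the maximizers of $F(p,R,\cdot)$, take $\Lambda$ of largest cardinality, and put

$$
\lambda=|\Lambda|,\qquad s=p(\Lambda),\qquad q=\frac s\lambda,\qquad h=\frac1\lambda\sum_{c\in\Lambda}R(p_c).
$$

Then $q\le h\le1$, and $h\le R(q)$ by Jensen's inequality.

Suppose that some $c\notin\Lambda$ has $p_c\le q$. Then $R(p_c)\ge p_cR(q)/q\ge p_ch/q$, so

$$
\lambda h+R(p_c)\ge\Bigl(1+\frac{p_c}{s}\Bigr)\lambda h,
\qquad\text{while}\qquad
R(s+p_c)\le\Bigl(1+\frac{p_c}{s}\Bigr)R(s).
$$

Thus $\Lambda\cup\{c\}$ is also a maximizer, a contradiction. Hence $p_c>q$ for all $c\notin\Lambda$. In particular, $q\le1/C<1$.

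Let $a=(h-q)/(1-q)\in[0,1]$, so that $\ell_a(q)=h$. The concave function $R-\ell_a$ is non-negative at $q$ and at $1$, hence on $[q,1]$. This interval contains $s$ and every $p_c$ with $c\notin\Lambda$. Moreover,

$$
\ell_a(1)=R(1),\qquad \sum_{c\in\Lambda}\ell_a(p_c)=\lambda\,\ell_a(q)=\sum_{c\in\Lambda}R(p_c).
$$

So replacing $R$ by $\ell_a$ preserves the numerator of $F(p,R,\Lambda)$ and does not increase either factor of its denominator.

**(ii)** Let $\varepsilon=\min_c p_c$ and $R(x)=\min\{x,\ \varepsilon\ell_a(x)\}$. Then $R\in\mathcal R$. Since $\ell_a\le1$, we have $R=\varepsilon\ell_a$ on $[\varepsilon,1]$, which contains every point at which (2) evaluates $R$. ∎

### B.2 Proof of Proposition 4.1

Put $K=\max\{1,\lambda-(C-1)s\}$, so that $\lambda-1\le(K-1)+(C-1)s$. Multiplying by $a/\ell_a(s)$ and using $\ell_a(s)\ge\max\{a,s\}$, we get from (3)

$$
G_\lambda(s,a)\le\frac{K+(C-1)a}{1+(C-1)a}\le K. \tag{5}
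$$

As $a\to0$, $G_\lambda(s,a)$ tends to $\lambda$ if $s=0$, and to $1$ otherwise. With (5), this gives $g_\lambda(0)=\lambda$, and $g_\lambda(s)=1$ for $s\ge\theta:=\frac{\lambda-1}{C-1}$.

Now let $0<s\le\theta$. If $s=1$, then $\lambda=C$ and both $g_\lambda(s)$ and (4) equal $1$, so assume $s<1$. Substitute $t=s+(\lambda-s)a$, which ranges over $[s,\lambda]$. Then $G_\lambda(s,a)=t/\bigl[\ell_a(s)(1+(C-1)a)\bigr]$, and Cauchy–Schwarz gives

$$
\begin{aligned}
\frac{(\lambda-s)^2}{G_\lambda(s,a)}
&=\Bigl((1-s)t+(\lambda-1)s\Bigr)\Bigl(\frac{\lambda-Cs}{t}+C-1\Bigr)\\
&\ge\Bigl(\sqrt{(1-s)(\lambda-Cs)}+\sqrt{(\lambda-1)(C-1)s}\Bigr)^2 .
\end{aligned}
$$

Equality holds when $t^2=s\,\theta\,\frac{\lambda-Cs}{1-s}$. This $t$ lies in $[s,\lambda]$, because $s\le\theta\le1$ and $1\le\frac{\lambda-Cs}{1-s}\le\lambda$. Hence $g_\lambda(s)$ equals the middle branch of (4). ∎

### B.3 Proof of Theorem 4.2

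For $0\le\lambda\le C$, put $s_\lambda=\max\{0,1-(C-\lambda)\pi\}$, which is at most $\lambda/C$. By Proposition 4.1, the middle expression of the theorem equals $\max_{\lambda\in[C]}g_\lambda(s_\lambda)$.

**Upper bound.** If $p\in\Delta^C_\pi$ and $|\Lambda|=\lambda$, then $p(\Lambda)\ge s_\lambda$. Hence $F(p,\ell_a,\Lambda)\le g_\lambda(p(\Lambda))\le g_\lambda(s_\lambda)$, and Proposition 3.2(i) applies.

**Lower bound.** For $\eta\in(0,1)$, let

$$
p^\eta=(1-\eta)\,(s_c-s_{c-1})_{c\in[C]}+\eta\,\Bigl(\tfrac{1-\pi}{C-1},\dots,\tfrac{1-\pi}{C-1},\pi\Bigr).
$$

Both vectors in this mixture sum to $1$, have entries in $[0,\pi]$, and end with $\pi$. So $p^\eta\in\Delta^C_\pi$, and its entries are positive. By Proposition 3.2(ii), the supremum in the theorem is at least $G_\lambda(p^\eta([\lambda]),a)$ for all $\lambda\in[C]$ and $a\in(0,1]$. As $\eta\to0$, this tends to $G_\lambda(s_\lambda,a)$. Now take the supremum over $a$ and $\lambda$.

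**Relaxed bound.** If $s\in[0,1]$ and $1-s\le(C-\lambda)\pi$, then $\lambda\le C-(1-s)/\pi$, so

$$
\lambda-(C-1)s\le(1-s)\Bigl(C-\frac1\pi\Bigr)+s\le\max\Bigl\{C-\frac1\pi,\ 1\Bigr\}. \tag{6}
$$

Taking $s=s_\lambda$ and applying Proposition 4.1 completes the proof. ∎

### B.4 Proof of Corollary 4.3

Proposition 3.2 gives $W(p)=\max_\Lambda g_{|\Lambda|}(p(\Lambda))$. Since $g_\lambda$ is non-increasing, $[\lambda]$ is a best set of size $\lambda$. As $p([\lambda])\le\lambda/C$, Proposition 4.1 gives the formula.

The set $[C]$ shows that $W(p)\ge1$. If $p_C\le1/(C-1)$, Theorem 4.2 gives $W(p)=1$. Otherwise, take $\lambda=C-1$ and $s=1-p_C$. Then $(\lambda-1)/s>C-1$, so (3) exceeds $1$ for small $a>0$. ∎

### B.5 Proof of Corollary 4.4

We follow the route of [5, Corollary 3.3 and Proposition 4.7], with a dimension-free concentration bound.

**Formula (1).** Rado's theorem [10] states that sets $A_1,\dots,A_k$ have distinct representatives forming an independent set if and only if $\bigcup_{i\in J}A_i$ has rank at least $|J|$ for every $J\subseteq[k]$. Apply it to $x_c$ copies of each $E_c$. It shows that the count vectors of independent sets are the integer points of

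$$
\Bigl\{x\ge0:\ \sum_{c\in\Lambda}x_c\le\mathrm r(\Lambda)\ \text{ for all }\Lambda\subseteq[C]\Bigr\}.
$$

This polytope has integer vertices because $\mathrm r$ is integer-valued, non-decreasing and submodular [7]. It therefore equals $M$. Its largest fair point is $\tau\,(\mathrm r(c))_c$ with $\tau=\min_{\Lambda\neq\emptyset}\mathrm r(\Lambda)/\sum_{c\in\Lambda}\mathrm r(c)$, which gives (1).

**Upper bound.** In the $n$-th matroid, let $\rho_n(x)$ be the expected rank of a set containing each agent independently with probability $x$. The multilinear extension of a non-decreasing submodular function is non-decreasing and concave along non-negative directions [3]. So $\rho_n$ is non-decreasing and concave. Dividing it by the number of agents gives a function $R_n$ with $0\le R_n(x)\le x$, hence $R_n\in\mathcal R$.

For $\Lambda\ne\emptyset$, the variable $Z=\mathrm r_n(\Lambda)$ has mean $\mu=\rho_n(p(\Lambda))\ge p(\Lambda)\rho_n(1)\to\infty$. It is a non-negative submodular function of independent bits with marginal values in $[0,1]$. For such functions and $\delta>0$, we have ([2]; see [11, Corollary 3.2])

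$$
\Pr[Z\ge(1+\delta)\mu]\le\Bigl(\frac{e^\delta}{(1+\delta)^{1+\delta}}\Bigr)^{\mu},
\qquad
\Pr[Z\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}.
$$

Thus $Z/\mu\to1$ in probability for each $\Lambda$. By (1) and (2), $\mathrm{PoF}(M_n(p))/\mathrm{PoF}(p,R_n)\to1$ in probability, and $\mathrm{PoF}(p,R_n)\le W(p)$.

**Tightness.** By Proposition 3.2 and compactness, some $a\in[0,1]$ satisfies $\max_\Lambda F(p,\ell_a,\Lambda)=W(p)$. Take one block of $n^2$ agents with capacity $\lfloor an\rfloor$, and an unconstrained block of $n-\lfloor an\rfloor$ agents. By the law of large numbers, $\mathrm r_n(\Lambda)/n\to\ell_a(p(\Lambda))$ in probability for all $\Lambda\ne\emptyset$. Formula (1) concludes the proof. ∎

## C Comparison with the Printed Statement

**The middle branch.** In [5], it is written as

$$
\frac{\lambda}{(\lambda Cq-1)^2}\Bigl(1+q(1-2\lambda)+C(\lambda-2+\lambda q)q-2\sqrt{(\lambda-1)(C-1)(1-Cq)(1-\lambda q)q}\Bigr).
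$$

Put $s=\lambda q$, $X=(1-s)(\lambda-Cs)$ and $Y=(\lambda-1)(C-1)s$. The expression becomes $(X+Y-2\sqrt{XY})/(1-Cs)^2$. Since $X-Y=(\lambda-s)(1-Cs)$, it equals $(\lambda-s)^2/(\sqrt X+\sqrt Y)^2$, as in (4). The form (4) also fills the removable singularity at $s=1/C$.

**The argument of $\psi_\lambda$.** The printed statement divides by $C$, whereas its proof divides by $\lambda$. For $C=3$ and $\pi=1/3$, the true value is $1$. The printed argument would give $\psi_2(2/9)=(34-8\sqrt{15})/3>1$.

**The relaxed bound.** The printed $\min(C-1/\pi,1)$ would force the PoF to be at most $1$ for every $\pi$, contrary to Corollary 4.3.

**Suprema.** For $C=4$ and $\pi=1/2$, the value is $2$. It is not attained: Proposition 3.2(i), (5) and (6) give $\mathrm{PoF}(p,R)\le2-s$ for some $s=p(\Lambda)>0$.

**The endpoint $\pi=1$.** Here $p$ is a unit vector, which the random coloring model of [5] excludes, and (2) equals $1$. The closed form equals $C-1$, which is the limit of the worst case as $\pi\to1$.
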